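\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\uas}{\overline{\dim}_A}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Box dimension profiles and Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Box dimension profiles give the box dimensions of typical orthogonal
projections of a bounded set. Zhang recently characterized them by four
formulas involving the masses of balls, three of which rest on a
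recursively defined sequence of scales. We give a short proof of this
theorem. The profile is the critical exponent for a single Frostman
condition. A measure satisfying the condition makes the recursion
contract, a ball violating it stops the recursion, and all four formulas
follow at once. The same condition yields Zhang's bounds and exact formula
in terms of intermediate dimensions, with no further estimates of
potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^d$ be a Borel set and let $1\le m<d$ be an integer. By the
theorems of Marstrand \cite{Mar} and Mattila \cite{Mat}, the projection of
$E$ to almost every $m$-dimensional subspace has Hausdorff dimension
$\min\{m,\dim_HE\}$. For bounded $E$, the upper and lower box dimensions of
the projection also take almost sure values, but these may be smaller than
the analogous minimum \cite{FH,Ho}. They are the \emph{box dimension
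profiles} of $E$. Falconer \cite{Fa} expressed them as growth rates of
capacities, which make sense for every real $m>0$.

Profiles are hard to compute, and several authors have compared them with
other dimensions. Falconer, Fraser and Shmerkin \cite{FFS} bounded them
from below using the Assouad spectrum. Burrell, Falconer and Fraser
\cite{BFF} and Angelini and Molter \cite{AM} used the intermediate
dimensions of \cite{FFK} to decide when a profile equals $m$.

Zhang \cite[Theorem~4.1]{Z} gave four characterizations of the profiles by
local mass estimates. Three of them involve exponents
$\alpha_0\ge\alpha_1\ge\cdots$ attached recursively to a measure and a
scale $r$. Zhang's proof starts from an integral formula for the profile
and splits the integral at the radii $r^{\alpha_k}$. For the reverse
inequality it shows that the suprema defining the $\alpha_k$ are attained,
and finds a small gap between consecutive exponents by contradiction. The
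fourth characterization requires a separate pair of integral estimates.

The purpose of this note is to give a simpler proof. We show directly from
the equilibrium measure that the profile is the critical value of $t$ for
the existence of probability measures on $E$ with
\begin{equation}\label{intro}
  \mu(B(x,h))\le r^t(h/r)^m\qquad(x\in\R^d,\ h\ge r).
\end{equation}
We then test the recursion against \eqref{intro}, instead of integrating
along it. If $\mu$ satisfies \eqref{intro} with $t$ larger than the
parameter $s$ of the recursion, each step multiplies $\alpha_k$ by at most
$(m-t)/(m-s)$. If a ball of radius $r^a$ violates \eqref{intro} with $t=s$,
then $\alpha_k$ never falls below $a$. This dichotomy proves the four
formulas together.

Comparing potentials with masses of balls is a classical idea in this
subject; see \cite{FH,Fa}, and \cite{An} for a recent pointwise version.
The closest statements to our criterion are Zhang's integral formula
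\cite[Lemma~4.1]{Z} and the fourth characterization itself. Geometric decay
of the $\alpha_k$ also occurs inside Zhang's argument by contradiction.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:int} proves
two standard facts about intermediate dimensions that are needed only in
Section~\ref{sec:est}. Section~\ref{sec:profile} contains the whole proof
of the main result, Theorem~\ref{main}. In Section~\ref{sec:est} we use
\eqref{intro} to recover the other three theorems of \cite{Z}: an upper
bound, a lower bound and an exact formula for the profiles. All four
theorems are due to Zhang and are numbered as in \cite{Z}. No result of
\cite{Z} is used.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E\subset\R^d$ is non-empty and bounded, $m>0$ is real and
$0<r<1$. The set of Borel probability measures supported on $E$ is
$\mP(E)$. Balls are closed, $|U|$ is the diameter of $U$, and $N_r(U)$ is
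the least number of sets of diameter at most $r$ that cover $U$. The
variable $x$ ranges over $\R^d$. We put $u_+=\max\{u,0\}$,
$\log0=-\infty$, $1/0=\infty$, $1/\infty=0$ and $\sup\emptyset=0$.

\begin{defi}
Let $\phi_r^m(x)=\min\{1,(r/|x|)^m\}$, and define the capacity $C_r^m(E)$ by
\[
  \frac1{C_r^m(E)}=\min_{\mu\in\mP(\overline E)}
  \iint\phi_r^m(x-y)\dif\mu(y)\dif\mu(x).
\]
The minimum exists by weak compactness, as the kernel is continuous. The
\emph{upper} and \emph{lower $m$-box dimension profiles} of $E$ are the
upper and lower limits of $\log C_r^m(E)/(-\log r)$ as $r\to0$.
\end{defi}

Both profiles lie in $[0,m]$, because
$(r/(1+|E|))^m\le\phi_r^m(x-y)\le1$ for $x,y\in\overline E$.

\begin{defi}
For $0<\theta\le1$, let $S^s_{r,\theta}$ be the infimum of
$\sum_i|U_i|^s$ over covers of $E$ with $r\le|U_i|\le r^\theta$. The
\emph{upper $\theta$-intermediate dimension} of $E$ is
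$\inf\{s\ge0:\varlimsup_{r\to0}S^s_{r,\theta}=0\}$, and the \emph{lower}
one is defined with $\varliminf$. At $\theta=1$ these are the box
dimensions.
\end{defi}

For $0<\eta<1$, the \emph{upper Assouad spectrum} $\uas^\eta E$ is the
infimum of the $q\ge0$ for which there is a constant $c$ with
\begin{equation}\label{assouad}
  N_r(E\cap B(y,R))\le c(R/r)^q\qquad(y\in E,\ 0<r\le R^{1/\eta}<1).
\end{equation}
It is non-decreasing in $\eta$. Its limit as $\eta\to1$ is the
\emph{quasi-Assouad dimension} $\dim_{qA}E$, which is at least $\ubd E$.

We treat the upper and lower theories together. The symbols $\dim_B^mE$,
$\dim_\theta E$ and $\dim_BE$ denote either the upper versions throughout
or the lower versions throughout. A statement holds \emph{often} if it holds
\begin{itemize}
  \item for arbitrarily small $r$, in the upper case;
  \item for all sufficiently small $r$, in the lower case.
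\end{itemize}
This notion is unaffected by a substitution $r\mapsto r^a$ with fixed $a>0$.

\section{Intermediate dimensions}\label{sec:int}

The following are the mass distribution principle and Frostman's lemma of
\cite[Propositions~2.2 and~2.3]{FFK}; see also \cite{Ba}. For completeness
we prove them, the second by a familiar maximal-subset argument (compare
the discrete Frostman lemma in \cite{FO}).

\begin{lem}\label{int}
Let $0<\theta\le1$ and $s>0$, and consider the condition
\begin{equation}\label{window}
  \mu(B(x,h))\le h^s\qquad(x\in\R^d,\ r\le h\le r^\theta).
\end{equation}
\begin{itemize}
  \item[$(1)$] If often some $\mu\in\mP(E)$ satisfies \eqref{window}, then
  $\dim_\theta E\ge s$.
  \item[$(2)$] If $s<\dim_\theta E$, then often some $\mu\in\mP(E)$
  satisfies \eqref{window}.
\end{itemize}
\end{lem}

\begin{proof}
(1) A set $U$ lies in a ball of radius $|U|$. Hence \eqref{window} gives
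$S^u_{r,\theta}\ge1$ for all $u\le s$.

(2) Fix $u\in(s,\dim_\theta E)$. For some $\epsilon>0$ we often have
$S^u_{r,\theta}\ge\epsilon$, and so
$S^s_{r,\theta}\ge\epsilon r^{-\theta(u-s)}$. Choose $P\subset E$ of
largest cardinality subject to
\[
  \#(P\cap B(x,h))\le(h/r)^s\qquad(x\in\R^d,\ r\le h\le r^\theta);
\]
such sets are $r$-separated, so their cardinalities are bounded. Each
$y\in E$ lies in a ball of some radius $h\in[r,r^\theta]$ containing at
least $\frac12(h/r)^s$ points of $P$. Indeed, take $B(y,r)$ if $y\in P$,
and otherwise a ball in which $P\cup\{y\}$ breaks the constraint. By the
$5r$-covering theorem there are disjoint such balls $B(x_i,h_i)$ for which
the $B(x_i,5h_i)$ cover $E$. Covering each $B(x_i,5h_i)$ by $c_d$ sets of
diameter $h_i$ gives
$S^s_{r,\theta}\le c_d\sum_ih_i^s\le2c_dr^s\#P$. Thus $\#P\ge r^{-s}$
often, and then the uniform measure on $P$ satisfies \eqref{window}.
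\end{proof}

\section{Box dimension profiles}\label{sec:profile}

Call $\mu\in\mP(E)$ \emph{$t$-spread at scale $r$} if
\begin{equation}\label{spread}
  \mu(B(x,h))\le\max\{r^t,\ r^{t-m}h^m\}\qquad(x\in\R^d,\ h>0).
\end{equation}
It is enough to check radii $h\ge r$, so this is condition \eqref{intro}.

\begin{lem}\label{key}
Let $t>0$.
\begin{itemize}
  \item[$(1)$] If $t<\dim_B^mE$, then $t$-spread measures exist often.
  \item[$(2)$] If $t$-spread measures exist often, then $t\le\dim_B^mE$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Often $I:=1/C_r^m(E)\le4^{-m}r^t$. Let $\mu\in\mP(\overline E)$ have
energy $I$, and let $U=\phi_r^m*\mu$. As is well known
\cite[Lemma~2.1]{Fa}, $U=I$ holds $\mu$-almost everywhere: for
$0<\epsilon<1$ the probability measure $(1-\epsilon(U-I))\mu$ has energy
$I-2\epsilon\int(U-I)^2\dif\mu+O(\epsilon^2)$, which cannot be less than
$I$. So if a ball $B$ of radius $h\ge r$ has positive mass, it contains a
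point $y$ with
\[
  I=U(y)\ge(r/2h)^m\mu(B).
\]
Cover $\overline E$ by finitely many balls of radius $r$ centred in $E$,
and send each point to the centre of the first ball containing it. The
image $\nu\in\mP(E)$ of $\mu$ satisfies, for $h\ge r$,
\[
  \nu(B(x,h))\le\mu(B(x,2h))\le(4h/r)^mI\le r^t(h/r)^m.
\]

(2) If $\mu$ is $t$-spread at scale $r$, then for every $x$,
\[
  \phi_r^m*\mu(x)=\int_0^1\mu\bigl(B(x,ru^{-1/m})\bigr)\dif u
  \le\int_0^1\min\{1,r^t/u\}\dif u=r^t\bigl(1+t\log(1/r)\bigr).
\]
The same bound holds for the energy of $\mu$, and hence for $1/C_r^m(E)$.
\end{proof}

We now recall the recursion from \cite{Z}. Given $\mu\in\mP(E)$ and $r$,
put $\alpha(0)=0$ and
\[
  \alpha(u)=\sup\Bigl\{a\in[0,1]:\sup_x\mu(B(x,r^a))\ge r^{au}\Bigr\}
  \qquad(u>0).
\]
For $0<s<m$, start from $\alpha_{-1}=1$ and define
\begin{equation}\label{recursion}
  s_k=\Bigl(m-\frac{m-s}{\alpha_{k-1}}\Bigr)_+,\qquad
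  \alpha_k=\alpha(s_k)\qquad(k\ge0).
\end{equation}
Thus $s_0=s$, and $s_k,\alpha_k$ are the numbers $s_k(s,\mu,r)$,
$\alpha_k(s,\mu,r)$ of \cite{Z}. With $\sigma=(m-s)/m$, set
\begin{align*}
  L(s)&=\lim_{k\to\infty}\varliminf_{r\to0}\ \inf_{\mu\in\mP(E)}\alpha_k,\\
  F(s)&=\lim_{k\to\infty}\varlimsup_{r\to0}\ \sup_{\mu\in\mP(E)}\
        \inf_{r\le h\le r^\sigma}\ \inf_x
        \frac{\log\mu(B(x,h))}{s_k\log h},\\
  G(s)&=\varlimsup_{r\to0}\ \sup_{\mu\in\mP(E)}\
        \inf_{\sigma<a\le1}\ \inf_x
        \frac{\log\mu(B(x,r^a))}{(s-m(1-a))\log r}
\end{align*}
in the upper case, and interchange $\varlimsup$ and $\varliminf$ in the
lower case. The quotient in $F$ is $+\infty$ when $s_k=0$. The maps
$\alpha_{k-1}\mapsto s_k\mapsto\alpha_k$ are non-decreasing and
$\alpha_0\le\alpha_{-1}$. Hence $\alpha_k$ and $s_k$ are non-increasing in
$k$, and the limits in $k$ exist.

\begin{thm}\label{main}
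With $s$ ranging over $(0,m)$ and $\inf\emptyset=m$,
\[
  \dim_B^mE=\sup\{s:L(s)=0\}=\inf\{s:L(s)>0\}
  =\inf\{s:F(s)\le1\}=\inf\{s:G(s)\le1\}.
\]
\end{thm}

\begin{proof}
Write $D=\dim_B^mE\in[0,m]$. It suffices to show that, for $0<s<m$,
\begin{align}
  s<D&\ \Longrightarrow\ L(s)=0,\quad F(s)=\infty,\quad G(s)>1;
  \label{below}\\
  s>D&\ \Longrightarrow\ L(s)>0,\quad F(s)\le1,\quad G(s)\le1.
  \label{above}
\end{align}

Let $s<t<D$ and put $\lambda=(m-t)/(m-s)\in(0,1)$. By Lemma~\ref{key}(1),
there is often a $\mu\in\mP(E)$ with
\begin{equation}\label{small}
  \mu(B(x,r^a))\le r^{t-m(1-a)}\qquad(x\in\R^d,\ a\le1).
\end{equation}
If $s_k>0$ and $a$ belongs to the set defining $\alpha(s_k)$, then
\eqref{small} gives $as_k\ge t-m(1-a)$. By \eqref{recursion}, this says
$a\le\lambda\alpha_{k-1}$. If $s_k=0$, then $\alpha_k=0$. In either case
$\alpha_k\le\lambda\alpha_{k-1}$, so $\alpha_k\le\lambda^{k+1}$, and
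$s_k=0$ once $\lambda^k\le\sigma$. Hence $L(s)=0$ and $F(s)=\infty$. Also
by \eqref{small}, the quotient in $G$ is at least
$(t-m(1-a))/(s-m(1-a))\ge t/s$. This proves \eqref{below}.

Let $s>D$. By Lemma~\ref{key}(2), no $s$-spread measure exists at any
sufficiently small scale in the upper case, and none exists along some
sequence of scales $r\to0$ in the lower case. At such a scale, every
$\mu\in\mP(E)$ admits $x$ and $a\le1$ with
\begin{equation}\label{heavy}
  \mu(B(x,r^a))>r^{s-m(1-a)}.
\end{equation}
The left side is at most $1$, so $s-m(1-a)>0$, that is, $a>\sigma$. If
$\alpha_{k-1}\ge a$, then \eqref{recursion} gives $as_k\ge s-m(1-a)>0$.
Therefore
\begin{equation}\label{heavyk}
  \mu(B(x,r^a))>r^{as_k},
\end{equation}
and so $\alpha_k\ge a$. Since $\alpha_{-1}=1\ge a$, these inequalities hold
for all $k\ge0$. Thus $L(s)\ge\sigma>0$. Finally, \eqref{heavyk} gives
$F(s)\le1$ and \eqref{heavy} gives $G(s)\le1$. This proves \eqref{above}.
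\end{proof}

\section{Estimates in terms of intermediate dimensions}\label{sec:est}

Each result of this section comes from comparing \eqref{spread} with
another bound for the masses of balls. We begin with the upper estimate.

\begin{thm}\label{upper}
For every $\theta\in(0,1]$,
\[
  \dim_B^mE\le\frac{m\dim_\theta E}{m\theta+(1-\theta)\dim_\theta E},
  \qquad\text{that is,}\qquad
  \frac1{\dim_B^mE}\ge\frac\theta{\dim_\theta E}+\frac{1-\theta}m.
\]
\end{thm}

\begin{proof}
We may assume $\dim_B^mE>0$. Let $0<t<\dim_B^mE$, and define $u\in(0,m)$
by $1/t=\theta/u+(1-\theta)/m$. Suppose that $\mu$ is $t$-spread at scale
$\rho$, and put $r=\rho^{t/u}$. Then $\rho^t=r^u$ and
$\rho^{t-m}=r^{\theta(u-m)}$, so
\[
  \mu(B(x,h))\le\max\{r^u,\ r^{\theta(u-m)}h^m\}\le h^u
  \qquad(r\le h\le r^\theta).
\]
Lemmas~\ref{key}(1) and~\ref{int}(1) give $\dim_\theta E\ge u$. Now let
$t\uparrow\dim_B^mE$.
\end{proof}

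The two lower estimates use the following consequence of \eqref{assouad}.
Let $q>\uas^\eta E$. There is a constant $c\ge1$ such that, for small
$\delta$ and every $\mu\in\mP(E)$,
\begin{equation}\label{growth}
  \mu(B(x,R))\le c(R/\delta)^q\sup_y\mu(B(y,\delta))
  \qquad(x\in\R^d,\ R\ge\delta^\eta).
\end{equation}
To see this, cover $E\cap B(x,R)$ by a bounded number of balls of radius
$\min\{R,\frac12\}$ centred in $E$, and apply \eqref{assouad} to each.

For $s\ge0$, define as in \cite{Z}
\[
  K_m(s)=\max\Bigl\{0,\ \sup_{0<\eta<1}
  \Bigl[m\eta-\bigl(s-(1-\eta)\uas^\eta E\bigr)_+\Bigr]\Bigr\}.
\]
This function is $1$-Lipschitz, and $K_m(0)=m$. In the next proof, the
discretization of $\eta$ and the choice of the new scale are Zhang's.
Lemma~\ref{key} replaces the integral estimates that follow them in
\cite{Z}.

\begin{thm}\label{lower}
For every $\theta\in(0,1]$,
\[
  \dim_B^mE\ge\min\Bigl\{\dim_\theta E,\
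  \frac{m\dim_\theta E}{\dim_\theta E+\theta K_m(\dim_\theta E)}\Bigr\}.
\]
\end{thm}

\begin{proof}
We may assume $\dim_\theta E>0$. Let $0<s<\dim_\theta E$, fix an integer
$n\ge2$, and put $\epsilon=m/n$ and $K=K_m(s)+3\epsilon$. Often there is a
$\mu$ satisfying \eqref{window}. Put $\delta=r^\theta$. We claim that for
small $r$,
\begin{equation}\label{far}
  \mu(B(x,h))\le\delta^{-K}h^m\qquad(h\ge\delta).
\end{equation}
If $h\ge\delta^{1/n}$, the right side is at least $1$. Otherwise
$\delta^{\eta+1/n}\le h\le\delta^\eta$ for some
$\eta\in\{\frac1n,\dots,\frac{n-1}n\}$. Combining $\mu(\R^d)=1$ with
\eqref{growth} for $R=\delta^\eta$ and $q=\uas^\eta E+\epsilon$, we get
\[
  \mu(B(x,h))\le c\,\delta^{(s-(1-\eta)\uas^\eta E)_+-\epsilon}
  \le c\,\delta^{m\eta-K_m(s)-\epsilon}\le c\,\delta^{\epsilon-K}h^m.
\]
Only finitely many $\eta$ occur, so \eqref{far} follows.

Let $a=\max\{1,(s+\theta K)/m\}$, so that
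$r^{s-am}\ge\max\{r^{s-m},1,\delta^{-K}\}$. By \eqref{window} and
\eqref{far}, $\mu(B(x,h))$ is at most $r^s$ for $h\le r$, and at most
$r^{s-am}h^m$ for $h\ge r$. Thus $\mu$ is $(s/a)$-spread at scale $r^a$,
and $\dim_B^mE\ge s/a$ by Lemma~\ref{key}(2). Let $n\to\infty$ and
$s\uparrow\dim_\theta E$.
\end{proof}

We prove the exact formula without Theorem~\ref{lower}.

\begin{thm}\label{exact}
Suppose that $\dim_BE>0$, and put
\[
  \kappa=\liminf_{\theta\downarrow0}\frac{\dim_\theta E}\theta,\qquad
  N=\frac{\kappa\dim_BE}{\kappa-\dim_BE}.
\]
If $N\ge\dim_{qA}E$, then
\[
  \dim_B^mE=\inf_{0<\theta\le1}
  \frac{m\dim_\theta E}{m\theta+(1-\theta)\dim_\theta E}
  =\min\Bigl\{\dim_BE,\ \frac{m\kappa}{m+\kappa}\Bigr\}.
\]
For $\kappa=\infty$, we read $N=\dim_BE$ and $m\kappa/(m+\kappa)=m$.
\end{thm}

\begin{proof}
Write $b=\dim_BE$ and $Q=\dim_{qA}E$. With no assumption on $N$, we show
that
\begin{equation}\label{chain}
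  \max\Bigl\{\frac1b,\frac1m+\frac1\kappa\Bigr\}
  \le\sup_\theta\Bigl(\frac\theta{\dim_\theta E}+\frac{1-\theta}m\Bigr)
  \le\frac1{\dim_B^mE}
  \le\max\Bigl\{\frac1b,\frac1m+\frac1b-\frac1Q\Bigr\}.
\end{equation}
The hypothesis $N\ge Q$ gives $1/b-1/Q\le1/\kappa$, which forces equality
throughout and proves the theorem.

For the first inequality, take $\theta=1$ and $\theta\to0$. The second is
Theorem~\ref{upper}. For the third, let $0<s<b$ and $q>\max\{m,Q\}$, and
choose $\eta\in(0,1)$ with $u:=s+2(1-\eta)q<b$. Let $\mu$ be the uniform
measure on a maximal $3r$-separated subset of $E$. Often
$\sup_y\mu(B(y,r))\le1/N_{6r}(E)\le r^u$. For small such $r$ and all
$h\ge r$, estimate \eqref{growth} with $\delta=r$ and $R=r^{\eta-1}h$ gives
$\mu(B(x,h))\le r^s(h/r)^q$. Since $\min\{1,v\}\le v^{m/q}$ for $v\ge0$,
it follows that
\[
  \mu(B(x,h))\le\max\{r^s,\ r^{sm/q-m}h^m\}\qquad(h>0).
\]
This says precisely that $\mu$ is $t$-spread at scale $r^{s/t}$, where
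$1/t=1/m+1/s-1/q$. Hence $\dim_B^mE\ge t$ by Lemma~\ref{key}(2). Let
$s\uparrow b$ and $q\downarrow\max\{m,Q\}$.
\end{proof}

\begin{remark}
The last inequality in \eqref{chain} is the Falconer--Howroyd bound
\cite{FH} with $Q$ in place of $d$. It can also be obtained by combining
\cite{FFS}, where the same measure is used, with the inequalities between
profiles in \cite{Fa}. Analogues for measures appear in \cite{An,ZZZZ}.
\end{remark}

\begin{remark}
Taking $m=Q$ in \eqref{chain} gives $1/Q\le1/b-1/\kappa$. So $0<N\le Q$
whenever $\dim_BE>0$, and the hypothesis of Theorem~\ref{exact} is
equivalent to $N=\dim_{qA}E$. Compare the lower bounds for intermediate
dimensions in \cite{BR}.
\end{remark}

\end{document}
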